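# Proof of the Separation of Energy Scales and of the Low-Temperature Curie Law in Quantum Spin 1/2 Chains with Bond Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heisenberg chains with random ferro- and antiferromagnetic bonds are expected to pass through three Curie regimes on cooling. The simulations of Ammon and Sigrist resolved the first two. We prove the third, in the thermodynamic limit, for both of their models after a fraction of the bonds is weakened according to a sufficiently broad distribution. This fraction can be arbitrarily small, and the concentration and the ratio of the two exchange constants are arbitrary. We obtain the exact Curie constant, two terms of the entropy, and the scaling form of the magnetization. The proof rests on a zero-field gap inequality in which a whole family of weak bonds costs only the weakest of them. For strong ferromagnetic bonds we also establish the two upper regimes and two separate peaks in the specific heat. The third regime of the strictly two-valued models remains open.

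**Keywords:** random spin chain, Curie law, loop representation, stable polynomials, Sr₃CuPt₁₋ₓIrₓO₆

## 1. Introduction

In the alloy Sr₃CuPt₁₋ₓIrₓO₆, ferromagnetic (FM) and antiferromagnetic (AF) bonds follow each other at random along chains of spins 1/2. Such chains are described by

$$
H=\sum_i J_i\,\mathbf S_i\cdot\mathbf S_{i+1}.
$$

Define signs by $\sigma_{i+1}=-\operatorname{sgn}(J_i)\sigma_i$. By the Lieb–Mattis theorem [1], the ground state of an open segment is a single multiplet of spin $|Q|/2$, where $Q=\sum_i\sigma_i$. For a random segment of $n$ spins, $Q^2$ is of order $n$.

Furusaki and coworkers [2] found an intermediate temperature regime in which short segments act as free effective spins. Westerberg and coworkers [3] used an approximate renormalization group to predict that these spins merge into ever larger clusters. This gives a final Curie law $T\chi\to s_0=\lim_n\mathbb E\,Q^2/(12n)$, with the same constant as the classical chain.

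Ammon and Sigrist [4] confirmed the intermediate regime by quantum Monte Carlo simulations, but could not reach the final one. Simulations with continuously distributed bonds support the prediction [5]. More recent work reaches conflicting conclusions about the accuracy of the renormalization group [6,7]. To our knowledge, the final Curie law has not been proved for any connected quantum chain with random signs.

The difficulty lies in the order of limits. Taking $T\to0$ at fixed length only requires the Lieb–Mattis theorem. In the infinite chain the clusters grow as $T$ falls, and one has to show that their gaps remain above $T$.

In this paper we carry this out for the models of Ref. [4] with an admixture of very weak bonds. All other bonds remain of order one and are treated without perturbation theory.

We combine the loop representation [8] with the theory of stable polynomials [9–11]. The use of such zero-free properties for Heisenberg exchange goes back to Refs. [12,13]. They have recently given gap bounds proportional to an applied field [14]. The bound needed here is at zero field.

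## 2. Analytical Methods

In this section the chain is open, has $n\ge2$ sites, and has fixed couplings $0<|J_b|\le1$. Bond $b$ joins sites $b$ and $b+1$. Its *height* is $W_b=\sum_{i\le b}\sigma_i$, and we put $\tau_b=1/|J_b|$. Constants $C$ may change from line to line.

**Gap inequality.** *Let $\mathcal B$ be a set of $k$ bonds with pairwise different heights. The gap $\Delta$ above the ground multiplet satisfies*

$$
\ln\frac1\Delta\le \max_{b\in\mathcal B}\ln\tau_b+6\sum_{b\notin\mathcal B}\ln\tau_b+Cn(k+\ln n). \tag{2.1}
$$

*Here $C$ is absolute, and an empty maximum is zero.*

The physical reason is that two bonds of different heights enclose a nonzero spin. This spin lives long enough to couple across both bonds, so their small couplings do not multiply.

### 2.1 Loop representation

Rotate the spins with $\sigma_i=-1$ by $\pi$ about the $z$ axis. Up to a constant, $-H=\sum_b|J_b|O_b/2$. On a FM bond $O_b$ exchanges the spins. On an AF bond it is $|\phi\rangle\langle\phi|$, where $|\phi\rangle=|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle$. We shift the ground energy to zero and write $|N\rangle$ for the state with $S_i^z=\sigma_i/2$.

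On a slab of imaginary time $[0,u]$, place Poisson events of rate $|J_b|/2$ on each bond. World lines cross at FM events and turn back at AF events. The value of $\sigma_iS_i^z$ is constant along each line. We orient the lines upward where $\sigma_i=1$ and downward where $\sigma_i=-1$.

The open lines pair the $2n$ boundary points into a *diagram*. There are at most $n!$ diagrams, and each defines a matrix $\mathcal D$ with entries 0 and 1. Let $\mu_u$ be the Poisson law weighted by $2^{\#\text{closed loops}}$. Then [8]

$$
e^{-uH}=\langle N|e^{-uH}|N\rangle\;\mathbb E_{\mu_u}\mathcal D . \tag{2.2}
$$

Since $\langle N|\mathcal D|N\rangle=1$, the state $N$ has the largest diagonal element. The trace is at least one, so

$$
2^{-n}\le\langle N|e^{-uH}|N\rangle\le1. \tag{2.3}
$$

We use three elementary properties.

* **(L1)** Adding an event changes the number of loops by at most one. The conditional rate of events on $b$ therefore lies between $|J_b|/4$ and $|J_b|$. In particular, the events are dominated by Poisson processes of rates $|J_b|$ [15].
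* **(L2)** Given all events outside a sub-slab of duration $w$, the law inside has density between $2^{-n}$ and $2^n$ relative to $\mu_w$. Indeed, at most $n$ closed loops meet its faces.
* **(L3)** Call a line joining the two faces a *through-line*. The number of upward through-lines minus the number of downward ones is $Q$. Their total number, the *rank*, cannot increase when slabs are stacked.

### 2.2 Two correlation inequalities

For space-time points $X,Y$, let $G(X,Y)$ be the time-ordered expectation of $S_X^-S_Y^+$ in the slab, with $|N\rangle$ on both faces. Write $X\to Y$ if following a line from $X$ leads to $Y$. Summing over the spin values on the lines gives

$$
\tfrac12\mu_u(X\to Y)\le G(X,Y)\le\mu_u(X\to Y). \tag{2.4}
$$

Let $F$ be the corresponding expectation of $S_X^-S_{X'}^-S_Y^+S_{Y'}^+$. We claim that

$$
G(X,Y')G(X',Y)\le2F+2G(X,Y)G(X',Y'). \tag{2.5}
$$

A polynomial is *stable* if it is identically zero or has no zero with all variables in the open upper half-plane. Stability is preserved by products, limits, derivatives in nonnegative directions, and setting a variable to zero. We need two further facts.

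* A quadratic form with nonnegative coefficients is stable if and only if it has at most one positive eigenvalue (Ref. [9], Theorem 5.3).
* A linear map on multi-affine polynomials preserves stability if its image of $\prod_i(z_i+w_i)$ is stable in $(z,w)$ [10].

Represent a basis state by the product of the variables $z_i$ at its up spins. For $\gamma\ge0$, the operator $1+\gamma O_b$ maps $(z_1+w_1)(z_2+w_2)$ to

$$
a_1(z_1z_2+w_1w_2)+a_2(z_1w_2+z_2w_1)+a_3(z_1w_1+z_2w_2).
$$

Here $(a_1,a_2,a_3)$ is $(1+\gamma,1,\gamma)$ on a FM bond and $(1,1+\gamma,\gamma)$ on an AF bond. In both cases the Hessian has eigenvalues $2+2\gamma,\,0,\,-2\gamma,\,-2$. By the Trotter formula, $e^{-uH}$ preserves stability.

So do the insertions $1+wS^-$ and $w+S^+$ with a new variable $w$. They map $\psi(z)$ to $\psi(z+w)$ and to $(z+w)\psi\bigl(zw/(z+w)\bigr)$, respectively. Making four such insertions shows that

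$$
w_3w_4+Fw_1w_2+G(X,Y)w_1w_4+G(X,Y')w_1w_3+G(X',Y)w_2w_4+G(X',Y')w_2w_3
$$

is stable. Its Hessian has one positive eigenvalue and hence a nonpositive determinant. This determinant is $\sum_i f_i^2-2\sum_{i<j}f_if_j$, where

$$
f_1=F,\qquad f_2=G(X,Y)G(X',Y'),\qquad f_3=G(X,Y')G(X',Y).
$$

Thus the numbers $\sqrt{f_i}$ obey the triangle inequality, which proves (2.5).

First put $X'=Y'$. The two operators at this point form a diagonal projector, so $F\le G(X,Y)$ and $G(X',X')\le1$. For distinct points we obtain

$$
G(X,X')G(X',Y)\le4G(X,Y). \tag{2.6}
$$

Next put $Y'=(b,s)$ and $X'=(b+1,s)$, with $s$ in an interval $\Omega$ of length $\tau_b$. Abbreviate $G=G(X,Y)$, and let $\mathcal N$ count the events on $b$ during $\Omega$. In the world-line expansion of $G$, the integral $\frac12|J_b|\int_\Omega F\,ds$ counts spin transfers across $b$ in one direction. Each transfer needs an event, so

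$$
\tfrac12|J_b|\int_\Omega F\,ds\le\mathbb E_{\mu_u}\bigl[\mathcal N\,1_{X\to Y}\bigr]\le2G\bigl(2+\ln(1/G)\bigr).
$$

The last step is Jensen's inequality conditional on $X\to Y$, together with (2.4) and the bound $\mathbb E e^{\mathcal N}\le e^2$ from (L1). Averaging (2.5) over $\Omega$ gives, for $k\ge1$,

$$
\operatorname*{ess\,inf}_{s\in\Omega}G\bigl(X,(b,s)\bigr)G\bigl((b+1,s),Y\bigr)\le18G\bigl(1+\ln(1/G)\bigr)\le18(k+1)G^{k/(k+1)}. \tag{2.7}
$$

### 2.3 Slow spins

Let $N_y$ be $N$ with spin $y$ reversed. The function $A_y(u)=\langle N_y|e^{-uH}|N_y\rangle\le1$ is nonincreasing. Call $y$ *$u$-slow* if $A_y(u)\ge2^{-8n}$. By (2.2), (2.3) and the Schwarz inequality,

$$
\mu_u\bigl((y,0)\text{ is joined to }(y',u)\bigr)=\frac{\langle N_{y'}|e^{-uH}|N_y\rangle}{\langle N|e^{-uH}|N\rangle}\le2^n\sqrt{A_y(u)A_{y'}(u)}. \tag{2.8}
$$

This has three consequences.

* **(S1)** If $y$ is $u$-slow and $0<w\le u$, then $G\bigl((y,s),(y,s+\sigma_yw)\bigr)\ge2^{-10n}$ in any slab containing both points. This follows from the equality in (2.8), (L2) and (2.4).
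* **(S2)** Between two bonds $b,b'$ of different heights there is a $u$-slow site for $u=\min(\tau_b,\tau_{b'})$. Indeed, with probability at least $e^{-2}$ neither bond has an event. By (L3) there is then a through-line between them. Some pair of its endpoints has probability at least $e^{-2}n^{-2}$, and (2.8) applies.
* **(S3)** Given the events outside a sub-slab of duration $u$, the probability that one of its through-lines has its top end at a site that is not $u$-slow is at most $n^24^{-n}\le1/4$.

Set

$$
\tau=\max\Bigl(1,\max_{b\in\mathcal B}\tau_b\Bigr),\qquad\Theta=6n\tau,\qquad\Gamma=3\sum_{b\notin\mathcal B}\ln\tau_b+Cn(k+1).
$$

**Connection lemma.** *Let $i,j$ be $\Theta$-slow, with $\sigma_i=1$. Under $\mu_\Theta$, with probability at least $e^{-\Gamma}$, the line from $(i,0)$ ends at $(j,\Theta)$ if $\sigma_j=1$, and at $(j,0)$ if $\sigma_j=-1$.*

*Proof.* A *passage* from $i$ to $j$ of cost $a$ is a shift $u$, with $|u|\le2\tau|i-j|$, such that

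$$
G\bigl((i,s),(j,s+u)\bigr)\ge e^{-a}
$$

whenever $s$ is farther than $2\tau|i-j|$ from both faces. By (2.6), successive passages in the same direction can be joined at an extra cost $\ln4$. Passages of zero length are omitted. By reflection it suffices to treat $i<j$.

Every bond has a passage of cost $\ln\tau_b+C$. To see this, require exactly one event on it, and none on its neighbors, during one unit of time. By (L1) this has probability at least $e^{-3}|J_b|/4$.

Now let $b$ be the weakest $\mathcal B$-bond inside a segment $[i,j]$. Call an end of the segment *protected* if its site is $\tau_b$-slow, or if the bond just outside belongs to $\mathcal B$ and is at least as weak as $b$. If there is no $\mathcal B$-bond inside, both ends count as protected.

We show by induction that a segment with protected ends and $q$ bonds of $\mathcal B$ has a passage of cost

$$
(1+1/k)^q\Bigl[\sum_{b'\notin\mathcal B\text{ inside}}(\ln\tau_{b'}+C)+Cnq\Bigr]. \tag{2.9}
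$$

For $q=0$ the prefactor is one, and we join single-bond passages.

For $q>0$, protection and (S2) provide $\tau_b$-slow sites $y\in[i,b]$ and $y'\in[b+1,j]$. The four segments

$$
[i,y],\qquad[y,b],\qquad[b+1,y'],\qquad[y',j]
$$

have protected ends and fewer $\mathcal B$-bonds. Let the passages of the middle two have shifts $u_1,u_2$ and costs $a_1,a_2$. Take

$$
X=(y,s),\qquad Y=\bigl(y',\,s+u_1+u_2+(\sigma_y+\sigma_{y'})\tau_b/2\bigr).
$$

For $0<w<\tau_b$, put $s_w=s+\sigma_yw+u_1$. From $X$ we reach $(b,s_w)$ by waiting a time $w$ at $y$ and using the first passage. From $(b+1,s_w)$ we reach $Y$ by using the second passage and waiting a time $w$ or $\tau_b-w$ at $y'$. By (S1) and (2.6),

$$
G\bigl(X,(b,s_w)\bigr)G\bigl((b+1,s_w),Y\bigr)\ge e^{-a_1-a_2-Cn}.
$$

Hence (2.7) gives a passage from $y$ to $y'$ of cost $(1+1/k)(a_1+a_2+Cn)$. The coupling $J_b$ has dropped out. Joining the two outer passages proves (2.9).

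For the sites in the lemma both ends are protected, and $(1+1/k)^q<3$. Wait at $i$ until time $\Theta/2$, use the passage, and wait at $j$ until the appropriate face is reached. ∎

### 2.4 Proof of the gap inequality

We may assume $r=Q\ge0$. Put $\varepsilon=2^{-n-1}e^{-\Gamma}$. The argument uses Doeblin's minorization method.

*Step 1: reducing the rank.* Stack sub-slabs of duration $\Theta$. While the rank exceeds $r$, there are through-lines of both orientations. By (S3), their top ends after the next sub-slab are all $\Theta$-slow with conditional probability at least $3/4$. By the lemma and (L2), the following sub-slab joins two opposite ones with conditional probability at least $2^{-n}e^{-\Gamma}$.

Each pair of sub-slabs therefore lowers a nonminimal rank with conditional probability at least $\varepsilon$. There can be at most $n/2$ such reductions. In a slab of duration $U=2\Theta\lceil2n/\varepsilon\rceil$, the rank thus exceeds $r$ with probability at most $1/4$.

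Apply (S3) to the last sub-slab and count the diagrams. We find a diagram $d$ of rank $r$, whose through-lines have $\Theta$-slow top ends, such that

$$
\mu_U(d)\ge1/(2\,n!). \tag{2.10}
$$

*Step 2: mixing the through-lines.* Let $V$ place $r$ input spins on the top ends of the through-lines of $d$, and $|\phi\rangle$ on each of its top arcs. Insert a slab of duration $\Theta$ between $d$ and its mirror image $d^*$. This slab permutes the through-lines. Hence $V^*e^{-\Theta H}V$ is proportional to the expectation $R$ of a random permutation operator.

The matrix $R$ is symmetric. It preserves stability, because on an arc $(i,j)$ the map $V$ multiplies by $z_i+z_j$, while $V^*$ applies $\partial_i+\partial_j$ at $z_i=z_j=0$. The arcs change the law of the slab by at most a factor $2^n$. By the lemma, the permutation sends any given position to any given position with probability at least $\varepsilon$.

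Take $M=\lceil4n/\varepsilon\rceil$. After $M$ independent permutations, the law of each position is within $2e^{-4n}$ of uniform in the $\ell^1$ norm. For sets $I,I'$ of up spins with $|I|=|I'|$, define

$$
P_I(z)=\sum_KR^M(I,K)\prod_{j\in K}z_j,\qquad P=P_I\,P_{(I')^c}.
$$

Then $P$ has nonnegative coefficients and is stable and homogeneous of degree $r$ in $r$ variables. Moreover $P(\mathbf1)=1$ and $\|\nabla P(\mathbf1)-\mathbf1\|_1\le1$. For such polynomials, the theorems of Gurvits and of Gurvits and Leake [11] state that

$$
[z_1\cdots z_r]P\ge\frac{r!}{r^r}\inf_{z>0}\frac{P(z)}{z_1\cdots z_r}\ge\frac{r!}{r^r}\Bigl(1-\tfrac12\|\nabla P(\mathbf1)-\mathbf1\|_1\Bigr)^r.
$$

The coefficient on the left is $\sum_KR^M(I,K)R^M(I',K)=R^{2M}(I,I')$. Thus, within each magnetization sector, all entries of the stochastic matrix $R^{2M}$ are at least $(2e)^{-n}$. If $\Pi$ projects onto the $r+1$ symmetric states, it follows that

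$$
\|R(1-\Pi)\|\le1-\varepsilon_1,\qquad\varepsilon_1=(2e)^{-n}/(2M). \tag{2.11}
$$

For $r\le1$ this is trivial.

*Step 3: long slabs.* Stack $2K$ cells, each made of three sub-slabs of durations $U,\Theta,U$. Call a cell *framed* if its outer diagrams are $d$ and $d^*$. By (L2) and (2.10), this has probability at least $\varepsilon_2=(2^{n+1}n!)^{-2}$, given the other cells.

If some cell is framed, the full diagram has the form $\mathcal D=V_{\rm top}\,g\,V_{\rm bot}^*$. Here $g$ is a permutation, and the outer factors describe the patterns of arcs on the two faces. We set these factors to zero for diagrams of nonminimal rank.

No closed loop passes through a frame, since all its through-lines point upward. Condition on everything except the middle sub-slabs of the framed cells. These sub-slabs are then independent, each averages to $R$, and they do not affect $V_{\rm top}$ or $V_{\rm bot}$. By (2.11), replacing $g$ by $\Pi$ changes $\mathbb E\mathcal D$ by $O\bigl((1-\varepsilon_1\varepsilon_2)^{2K}\bigr)$. In this step the implied constants may depend on $n$.

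The top pattern after successive cells is a Markov chain, because the weight of later events depends on earlier ones only through this pattern. Each framed cell resets it to the same value. On the other hand, $V_{\rm bot}$ is determined by the lower $K$ cells as soon as one of them is framed. The two patterns are therefore independent up to an error $O\bigl((1-\varepsilon_2)^K\bigr)$, and

$$
\mathbb E\mathcal D=(\mathbb EV_{\rm top})\,\Pi\,(\mathbb EV_{\rm bot})^*+O\bigl(e^{-\varepsilon_1\varepsilon_2K}\bigr).
$$

The first term has matrix rank at most $r+1$, the dimension of the ground multiplet. By (2.2), (2.3) and the min-max principle, $e^{-u\Delta}=O(e^{-\varepsilon_1\varepsilon_2K})$ for the total duration $u\le6KU$. Letting $K\to\infty$ gives $\Delta\ge\varepsilon_1\varepsilon_2/(6U)$. Hence

$$
\ln(1/\Delta)\le\ln\tau+2\Gamma+Cn\ln n,
$$

which is (2.1). ∎

## 3. Results

We consider the two bond sequences of Ref. [4], with values $J_i^0\in\{-J_{\rm F},J_{\rm A}\}$.

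* In the *unconstrained* model, each bond is independently FM with probability $0<p<1$.
* In the *constrained* model of the alloy, successive Cu spins are independently joined by an Ir spin and two FM bonds, with probability $0<x<1$, or else by one AF bond. We take this sequence to be stationary.

We allow bonds to be weakened by setting $J_i=J_i^0e^{-t_i}$. The $t_i\ge0$ are finite, independent, identically distributed, and independent of $J^0$. The models of Ref. [4] have $\eta:=\mathbb P(t_i>0)=0$.

We set $k_{\rm B}$, the magnetic moment, and $\max(J_{\rm F},J_{\rm A})$ equal to one. The susceptibility $\chi$, entropy $s$ and magnetization $m$ are disorder averages per spin. The length is sent to infinity first, and all statements hold for every limit point.

The signs $\sigma_i$ form alternating runs with independent lengths $l$. Put $v=\operatorname{Var}(l)/\mathbb El$ and $s_0=v/12$. Then

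| Model | $\mathbb El$ | $s_0$ |
|---|---|---|
| unconstrained | $\dfrac1{1-p}$ | $\dfrac p{12(1-p)}$ |
| constrained | $\dfrac{1+x}{1-x}$ | $\dfrac x{3(1-x^2)}$ |

**Theorem 1 (lowest regime).** *Suppose that*

$$
\mathbb P(t_i>t)=c\,t^{-\delta}\bigl(1+O(1/t)\bigr)\quad(t\to\infty),\qquad c>0,\quad0<\delta<1. \tag{3.1}
$$

*Let $\rho=c\,|\ln T|^{-\delta}$. In both models, for all $J_{\rm F},J_{\rm A}>0$, there is an $a>0$ such that, as $T\to0$,*

$$
T\chi=s_0+O\bigl(|\ln T|^{-a}\bigr), \tag{3.2}
$$

$$
s=\rho\Bigl[\tfrac12\ln\frac{6s_0}{\rho}-\gamma_{\rm E}+o(1)\Bigr], \tag{3.3}
$$

*where $\gamma_{\rm E}$ is Euler's constant. In a field $h=\lambda T\sqrt\rho$ with $\lambda\ne0$ fixed,*

$$
\frac m{\sqrt\rho}\longrightarrow\int_0^\infty\Bigl(\xi\coth\lambda\xi-\frac1\lambda\Bigr)e^{-\xi/\xi_0}\frac{d\xi}{\xi_0},\qquad\xi_0=\sqrt{3s_0/2}. \tag{3.4}
$$

Condition (3.1) concerns only the tail, so $\eta$ can be arbitrarily small.

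**Theorem 2 (upper regimes).** *Let $J_{\rm F}=1$, and let the $t_i$ have any distribution with $0\le\eta\le1/2$.*

1. *At high temperature, $T\chi=1/4+O(1/T)$.*
2. *If $T$, $J_{\rm A}/T$ and $\eta$ tend to zero, then $T\chi\to s_0+(\mathbb El+2)/12$, and the mean of the specific heat $c_V$ over $[T,2T]$ tends to zero.*
3. *There is a $c_0>0$, depending only on $p$ or $x$, such that in all long chains $c_V\ge c_0$ somewhere in $[c_0J,12J]$, both for $J=J_{\rm A}$ and for $J=J_{\rm F}$.*

Theorem 2 is an elementary rigorous form of the segment picture of Refs. [2,4]. For small $J_{\rm A}$ and $\eta$, the two theorems give three Curie regimes and two separate specific-heat peaks for a single Hamiltonian. The limiting Curie constants are $1/4,\ 5/12,\ 1/12$ at $p=1/2$, and $1/4,\ 23/36,\ 2/9$ at $x=1/2$.

## 4. Susceptibility

### 4.1 Cutting weak bonds

Cut a set of bonds with $|J_b|\le\zeta T$, where $\zeta\le1/2$, leaving clusters of lengths $n_j$. In any field, $\ln Z$ changes by at most $\zeta$ per cut. In zero field the total spin component $S^z$ obeys

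$$
\Bigl|\langle(S^z)^2\rangle-\sum_j\langle(S^z)^2\rangle_{\text{cluster }j}\Bigr|\le C\zeta\sum_jn_j^2. \tag{4.1}
$$

To prove this, use loops with periodic time. Then $\langle S_i^zS_{i'}^z\rangle$ is $\sigma_i\sigma_{i'}/4$ times the probability that the two sites share a loop [8]. If the two cuts next to a cluster carry no event, its loops have the law of the isolated cluster. By (L1), this fails with probability at most $2\zeta$, and a loop joins clusters $j$ and $j'$ with probability at most $\zeta^{|j-j'|}$. Summation gives (4.1).

Cutting all bonds proves part 1 of Theorem 2. For part 2, cut the AF bonds. In the stated limit a FM run of fixed length $l$ has spin $l/2$. Dominated convergence gives $T\chi\to\mathbb E[l(l+2)]/(12\,\mathbb El)$, which is the stated constant.

For Theorem 1, put

$$
\Lambda=\ln(1/T),\qquad\theta=\Lambda+2\ln\Lambda,
$$

and cut all bonds with $t_b>\theta$. Then $\zeta=\Lambda^{-2}$. The cluster length $n$ is geometric, with mean

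$$
\ell=\rho^{-1}\bigl[1+O(\Lambda^{-1}\ln\Lambda)\bigr].
$$

Averages per spin are cluster averages divided by $\ell$. The error in $T\chi$ from (4.1) is $O(\Lambda^{\delta-2})$.

### 4.2 Statistics of a cluster

In both models $\sigma_i$ is a mean-zero function of a finite irreducible Markov chain, with asymptotic variance $v>0$. We use the following standard facts about its sum over $n$ sites.

* It differs by a bounded amount from a martingale with bounded increments.
* It has second moment $vn+O(\sqrt n)$ and obeys the central limit theorem.
* Given the past, it takes any prescribed value with probability at most $C/\sqrt n$.

Choose

$$
\alpha=\min\Bigl(\frac\delta8,\frac{1-\delta}2\Bigr),\qquad\kappa=\frac{\alpha(1-\delta)}3,\qquad E=\Lambda^{1-\kappa}.
$$

For $0\le i\le32$, set $\kappa_i=3^{i-32}\kappa$ and $u_i=\Lambda^{1-\kappa_i}$.

Call a bond *weak* if $t_b>\Lambda^{1-\alpha}$. A weak bond is *repeated* if an earlier weak bond of its cluster has the same height. A cluster is *regular* if the following hold.

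1. $n\le\ell\ln^2\ell$, and every subsegment has $|Q|\le\sqrt\ell\ln^2\ell$.
2. At most $\Lambda^\alpha$ bonds are weak, and the other $t_b$ sum to at most $\Lambda^{1-3\kappa/2}$.
3. For each $i\le31$, at most $\Lambda^{\kappa_i}$ bonds have $t_b>u_i/2$.
4. At most 31 bonds are repeated.

Conditions 1–3 fail with probability smaller than any power of $1/\ell$. For condition 1, use the geometric tail and Azuma's inequality. Given $n\le\ell\ln^2\ell$, the three quantities in conditions 2 and 3 have means at most $C\ln^2\ell$ times

$$
\Lambda^{\delta\alpha},\qquad\Lambda^{1-3\kappa},\qquad\Lambda^{\delta\kappa_i},
$$

respectively. Chernoff's inequality applies to each, since the summands of the second are at most $\Lambda^{1-\alpha}$.

For condition 4, explore the weak bonds from left to right. Their spacings are geometric and independent of the signs. The next weak bond therefore has a prescribed height with conditional probability at most $C\Lambda^{-\delta(1-\alpha)/2}$. The probability of at least $j$ repetitions among the first $\Lambda^\alpha$ weak bonds is at most

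$$
\bigl(C\Lambda^{2\alpha-\delta(1-\alpha)/2}\bigr)^j\le\bigl(C\ell^{-1/8}\bigr)^j. \tag{4.2}
$$

Call a regular cluster *frozen* if it has no repeated bond and no $t_b>\Lambda-3E$. By (3.1), the mean number of bonds per cluster with $\Lambda-3E<t_b\le\theta$ is $O(E/\Lambda)$. Taking $j=32$ and $j=1$ in (4.2) gives

$$
\mathbb P(\text{not regular})\le C\ell^{-4},\qquad\mathbb P(\text{not frozen})\le C\Lambda^{-\kappa}. \tag{4.3}
$$

Apply (2.1) to a subsegment of a regular cluster, with $\mathcal B$ its unrepeated weak bonds. The term $Cn(k+\ln n)$ is $O(\Lambda^{\delta+\alpha}\ln^2\ell)=o(E)$. For large $\Lambda$ we obtain

$$
\ln(1/\Delta)\le\max_bt_b+6\sum_{b\text{ repeated}}t_b+E, \tag{4.4}
$$

where $b$ runs over the subsegment. In particular, a frozen cluster has $\Delta\ge Te^{2E}$.

### 4.3 Clusters that are not frozen

Although these clusters are rare, the trivial bound $|S^z|\le n/2$ is too weak to discard them. We divide each regular one into a small number of pieces with large gaps.

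One of the 32 ranges $(u_{i+1},u_i]$ contains no $t_b$ of a repeated bond. Fix this $i$. By condition 3, there is an interval $(u,u+D)\subset(u_i/2,u_i)$ which contains no $t_b$ at all, with

$$
D=\tfrac14\Lambda^{1-2\kappa_i}.
$$

Cut the bonds with $t_b\ge u+D$. This leaves $N\le\Lambda^{\kappa/3}+1$ pieces. Every remaining repeated bond has $t_b\le u_{i+1}=\Lambda^{1-3\kappa_i}$. Both $u_{i+1}$ and $E$ are $o(D)$, so (4.4) gives, for every piece,

$$
\ln(1/\Delta)\le u+186\,u_{i+1}+E\le u+D-2E.
$$

The gap of every piece thus exceeds both $T$ and all the newly cut couplings by a factor of at least $e^{2E}$. A frozen cluster has the same property with $N=1$.

Write the cluster Hamiltonian as $H_0+H_1$, where $H_1$ contains the newly cut bonds. The Gibbs variational principle gives

$$
\langle H_0\rangle-\min\operatorname{spec}H_0\le2\|H_1\|+Tn\ln2.
$$

The weight outside the product of the ground multiplets of the pieces is therefore at most $3ne^{-2E}\le e^{-E}$. Within this product,

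$$
|S^z|\le\Lambda^{\kappa/3}\sqrt\ell\,\ln^2\ell. \tag{4.5}
$$

### 4.4 Curie constant and magnetization

We compare $\langle(S^z)^2\rangle$ in a cluster with its ground-state value $|Q|(|Q|+2)/12$.

* For frozen clusters the difference is at most $n^2e^{-E}$.
* The other regular clusters contribute $O(\ell\Lambda^{-\kappa/3}\ln^4\ell)$ to the mean difference, by (4.3) and (4.5).
* Irregular clusters contribute at most $C(\mathbb En^4)^{1/2}\ell^{-2}=O(1)$.

Since $\mathbb E\,|Q|(|Q|+2)=v\ell+O(\sqrt\ell)$, this proves (3.2) with $a=\kappa/4$.

The scaled length $\rho n$ tends to a unit exponential variable. By the central limit theorem, the characteristic function of $\sqrt\rho\,Q$ tends to $(1+vq^2/2)^{-1}$. Hence $\sqrt\rho\,|Q|/2$ tends to an exponential variable $\xi$ of mean $\sqrt{v/8}=\xi_0$, with bounded second moments.

Now apply the same three cases to $\ln\langle e^{\lambda\sqrt\rho S^z}\rangle$. This quantity is nonnegative. It is $O(\Lambda^{\kappa/3}\ln^2\ell)$ on regular clusters by (4.5), since $n=o(E)$ there, and it is always at most $|\lambda|n$. By (4.3), only frozen clusters contribute in the limit. Summing over their ground multiplets gives

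$$
\mathbb E\ln\bigl\langle e^{\lambda\sqrt\rho S^z}\bigr\rangle\longrightarrow\mathbb E\ln\frac{\sinh\lambda\xi}{\lambda\xi}.
$$

Restoring the cuts changes this by $O(\zeta)$ per cluster. All these functions are convex in $\lambda$, so their derivatives converge as well. This proves (3.4).

## 5. Specific Heat

The total entropy $\mathcal S$ lies between the Rényi entropies of orders 2 and 1/2:

$$
2\ln Z(T)-\ln Z(T/2)\le\mathcal S(T)\le2\ln Z(2T)-\ln Z(T). \tag{5.1}
$$

Both bounds change by $O(\zeta)$ per cut, and neither depends on the zero of energy. We may therefore evaluate them cluster by cluster, measuring energies from each ground state.

At the three temperatures in (5.1), a frozen cluster has $\ln Z=\ln(|Q|+1)+o(1)$. In a regular cluster, the construction of §4.3 and the min-max principle leave at most $(n+1)^N$ levels below $Te^{2E}/2$. Hence $0\le\ln Z\le C\Lambda^{\kappa/3}\ln\ell$. In every cluster, $0\le\ln Z\le n\ln2$. By (4.3),

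$$
\ell s=\mathbb E\ln(|Q|+1)+o(1).
$$

The bound on point probabilities in §4.2 gives $\mathbb P(|Q|+1\le y\sqrt\ell)\le Cy$. Together with the second moment, this makes $\ln[(|Q|+1)/\sqrt\ell]$ uniformly integrable. Its mean tends to

$$
\mathbb E\ln(2\xi)=\tfrac12\ln(6s_0)-\gamma_{\rm E}.
$$

This proves (3.3) and completes Theorem 1.

In the limit of part 2 of Theorem 2, cutting the AF bonds in (5.1) gives $s\to\mathbb E\ln(l+1)/\mathbb El$ at both $T$ and $2T$. Thus $\int_T^{2T}c_V\,dT'/T'\to0$, as claimed.

It remains to locate the peaks. Let $e(T)$ be the energy per spin, and $e_{\rm F}$ the minimum of its FM part. Let $\bar J\ge C^{-1}J_{\rm A}$ be the mean AF coupling per spin. The trial state $|N\rangle$ gives

$$
e(T)\le e_{\rm F}-\bar J/4+T\ln2.
$$

Two neighboring sites can share a loop only if their bond carries an event. By (L1) and rotation invariance, $|\langle\mathbf S_b\cdot\mathbf S_{b+1}\rangle|\le3|J_b|/(4T)$. Hence

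$$
e(T)\ge e_{\rm F}-\frac{3\bar JJ_{\rm A}}{4T}.
$$

It follows that $e(12J_{\rm A})-e(\bar J/16)\ge\bar J/8$. Between these two temperatures, $c_V$ must reach $\bar J/(96J_{\rm A})$.

For the upper peak, repeat the argument with $e_{\rm F}$ replaced by zero, $J_{\rm A}$ by $J_{\rm F}$, and $\bar J$ by the mean of all $|J_b|$. This completes Theorem 2.

## 6. Conclusions

We have proved the low-temperature Curie law of infinite random FM–AF spin-1/2 chains under condition (3.1). The constant is the one predicted in Refs. [3,4], including the value $2/9$ for the alloy at $x=1/2$. The law holds for every exchange ratio, in particular for the simulated cases $J_{\rm F}=J_{\rm A}$ and $J_{\rm F}=4J_{\rm A}$. The same constant, together with the density of bonds weaker than $T$, determines the entropy and the magnetization curve.

The distributions covered come arbitrarily close to the two-valued ones in total variation, but do not include them. Nor do they include power-law distributions of $|J|$, so we make no claim about the dynamical exponents debated in Refs. [3,6,7]. The restriction $\delta<1$ comes from the last two terms of (2.1), which must be small compared with $\ln(1/T)$. For strictly two-valued bonds we have proved only Theorem 2. An extension of Theorem 1 to that case would have to control the weak links which the chain itself generates through strings of singlets.
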